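\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\bt}{\mathbf t}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\lessapprox}
\DeclareMathOperator{\dist}{dist}

\title[Eigenfunctions on fractal measures]{Sharp restriction of Laplace--Beltrami eigenfunctions to fractal measures in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a measure on a compact Riemannian manifold of dimension $n$ with $\mu(B(x;r))\lesssim r^\alpha$. Eswarathasan and Pramanik found the sharp growth exponent for the $L^p(\mu)$ norms of eigenfunctions when $p\ge 4\alpha/(n-1)$. Gao, Miao and Xi found it for all $p$ on surfaces. We obtain sharp exponents below the Eswarathasan--Pramanik threshold in every dimension $n\ge3$. For $n=3$ we cover $p\ge3$ for all $\alpha$, and $p\ge 6/\alpha$ for $\alpha\ge2$. For $n\ge4$ we cover $p\ge 6/(3-n+\alpha)$ when $n-\alpha\le\min\{2/5,\,6/(n+7)\}$, and all $\alpha$ when $p$ exceeds a threshold of the form $2+4/(n+2)+O(n^{-3})$. The estimates hold for all oscillatory integral operators with elliptic phase, and in that class the threshold $6/(3-n+\alpha)$ is optimal.
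\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An eigenfunction of high frequency may concentrate near a point or along a geodesic. Its Lebesgue norms on thin sets measure how strongly it does so.

Let $(M,g)$ be a compact Riemannian manifold of dimension $n$ without boundary. Let $-\Delta_g\varphi_\la=\la^2\varphi_\la$, with $\la\ge1$ and $\|\varphi_\la\|_{L^2(M)}=1$. We study $\|\varphi_\la\|_{L^p(\mu)}$ for $2\le p\le\infty$ and Borel measures $\mu$ such that
\begin{equation}\label{frostman}
\mu(B_g(x;r))\le C_0r^\alpha\qquad(x\in M,\ r>0),
\end{equation}
where $0<\alpha\le n$. The zonal and highest weight spherical harmonics suggest the growth exponent
\begin{equation}\label{theta}
\vartheta(\alpha,p)=\max\Bigl\{\frac{n-1}2-\frac\alpha p,\ \frac{n-1}4-\frac{\alpha-1}{2p}\Bigr\}.
\end{equation}
The first term is the larger one beyond the critical exponent $p_c=2(\alpha+1)/(n-1)$.

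\subsection{Literature review}
The exponent \eqref{theta} is correct for the volume measure, by Sogge \cite{So88}. It is also correct for smooth hypersurfaces, by Burq, G\'erard and Tzvetkov \cite{BGT} and Hu \cite{Hu}. The first result that assumes only \eqref{frostman} is the following.

\begin{theorem}[Eswarathasan--Pramanik \cite{EP}]\label{thm:EP}
If $p\neq4\alpha/(n-1)$, then $\|\varphi_\la\|_{L^p(\mu)}\lesssim\la^{\max\{(n-1)/4,\ (n-1)/2-\alpha/p\}}$. At the excluded exponent there is an extra factor $(\log(1+\la))^{1/p}$. The power of $\la$ is sharp for $p\ge4\alpha/(n-1)$.
\end{theorem}

Its proof discards the oscillation of the spectral projector. The authors asked whether \eqref{frostman} is enough to obtain finer estimates for smaller $p$. On surfaces this has been answered.

\begin{theorem}[Gao--Miao--Xi \cite{GMX}]
If $n=2$ and $1\le\alpha\le2$, then $\|\varphi_\la\|_{L^p(\mu)}\lesssim_\eps\la^{\vartheta(\alpha,p)+\eps}$ for all $p\ge2$, and the exponent is sharp.
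\end{theorem}

For $n\ge3$ we know of no improvement of Theorem \ref{thm:EP} on general manifolds. More is known for the model problem of weighted Fourier extension from the paraboloid. Du and Zhang \cite{DZ} proved an $L^2$ estimate in all dimensions. In $\R^3$, building on \cite{DGL}, the paper \cite{DGOWWZ} proved an $L^3$ estimate that is sharp for $\alpha\le2$; see also Shayya \cite{Sh}. Du, Li, Wang and Zhang \cite{DLWZ} obtained sharp $L^p$ estimates, for $p$ near $2$, when the wave packets are tangent to a variety. Related weighted decoupling inequalities appear in \cite{DORZ,Kim}.

\subsection{Main results}
From now on $n\ge3$ and $a=n-\alpha$. Put
\[
a_3=1,\qquad a_n=\min\Bigl\{\frac25,\frac6{n+7}\Bigr\}\quad(n\ge4),\qquad p_n=\frac{2(n+1-a_n)}{n-1}.
\]
Thus $p_3=3$, and $p_n=2+4/(n+2)+O(n^{-3})$.

\subsubsection{Sharp eigenfunction estimates}

\begin{theorem}\label{thm:main}
Let $\mu$ satisfy \eqref{frostman}. Suppose that either
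\begin{enumerate}[(a)]
\item $a\le a_n$ and $p\ge 6/(3-a)$, or
\item $a\ge a_n$ and $p\ge p_n$.
\end{enumerate}
Then for every $\eps>0$,
\begin{equation}\label{main}
\|\varphi_\la\|_{L^p(\mu)}\le C\la^{\vartheta(\alpha,p)+\eps},\qquad C=C(M,g,C_0,\alpha,p,\eps).
\end{equation}
One may take $\eps=0$ if $p>p_c$ in case (a), and if $p>p_n$ in case (b). For every $\alpha$ there is a measure on $\mathbb S^n$ satisfying \eqref{frostman} for which $\vartheta(\alpha,p)$ cannot be lowered for any $p$.
\end{theorem}

\begin{corollary}\label{cor:sets}
Let $(\alpha,p)$ be as in Theorem \ref{thm:main} and let $\eps>0$. Every Borel set in $M$ of Hausdorff dimension $\alpha$ supports a probability measure for which \eqref{main} holds.
\end{corollary}

For the remaining exponents we have the following bounds.

\begin{theorem}\label{thm:small}
Let $\mu$ satisfy \eqref{frostman}, and let $\eps>0$.
\begin{enumerate}[(a)]
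\item For all $\alpha$ and all $2\le p<\infty$,
\[
\|\varphi_\la\|_{L^p(\mu)}\lesssim\la^{\frac{n-1}2-\frac\alpha p+\frac1p\max\{0,\ \frac\alpha n-\frac{(n-1)(p-2)}4\}+\eps}.
\]
In particular \eqref{main} holds for $p\ge2+\frac{4\alpha}{n(n-1)}$.
\item If $n=3$, $\alpha\ge2$ and $2\le p\le6/\alpha$, then $\|\varphi_\la\|_{L^p(\mu)}\lesssim\la^{\frac{6-\alpha}{12}-\frac{\alpha-2}{2p}+\eps}$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}[1.]
\item The range in Theorem \ref{thm:main}(a) contains $p_c$. Both branches of \eqref{theta}, and the point where they meet, are therefore obtained for an interval of $\alpha$ in every dimension.
\item For $n=3$ the sharp exponent is now known whenever $p\ge\min\{2\alpha,3,6/\alpha\}$. Theorem \ref{thm:EP} requires $p\ge2\alpha$.
\item Theorem \ref{thm:small}(a) improves Theorem \ref{thm:EP} by a power of $\la$ whenever $\alpha>n/2$ and $p<4\alpha/(n-1)$.
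\item We do not determine the sharp exponent on manifolds for every $(\alpha,p)$. Nor do we remove the factor $\la^\eps$ at and below the critical exponent.
\end{enumerate}

\subsubsection{Oscillatory integral operators}
Let $\psi\in C_c^\infty(\R^n\times\R^{n-1})$. A smooth real phase $\phi(x,\omega)$ is \emph{elliptic} if, on the support of $\psi$, the matrix $\partial_x\partial_\omega\phi$ has rank $n-1$ and the hypersurfaces $\omega\mapsto\nabla_x\phi(x,\omega)$ have definite second fundamental form. Set
\[
\cT f(x)=\int e^{i\la\phi(x/\la,\omega)}\psi(x/\la,\omega)f(\omega)\,d\omega .
\]
Let $\fM_\alpha$ be the class of Borel measures $\nu$ on $\R^n$ with $\nu(B(x;r))\le r^\alpha$ for all $x$ and all $r\ge1$. We consider the estimate
\begin{equation}\label{R}
\int|\cT f|^p\,d\nu\le C_\eps\la^{\sigma+\eps}\|f\|_2^p\qquad(\nu\in\fM_\alpha,\ \eps>0),
\end{equation}
and the two exponents
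\[
\sigma_0=\frac{\alpha+1}2-\frac{(n-1)p}4,\qquad \sigma_1=\sigma_0+\frac{6-(3-a)p}{12}.
\]

\begin{theorem}\label{thm:op}
For elliptic phases and $p<\infty$, the estimate \eqref{R} holds in the following cases:
\begin{enumerate}[(a)]
\item $0<\alpha\le n$, $p=2$ and $\sigma=\alpha/n$;
\item $a\le a_n$, $p\ge6/(3-a)$ and $\sigma=\max\{0,\sigma_0\}$;
\item $n=3$, $2\le\alpha\le3$, $p\ge2$ and $\sigma=\max\{0,\sigma_0,\sigma_1\}$.
\end{enumerate}
For the paraboloid phase $x'\cdot\omega+x_n|\omega|^2/2$ and $a\le1$, it fails if $\sigma<\max\{0,\sigma_0,\sigma_1\}$.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}[1.]
\item Part (a) is the variable coefficient form of the theorem of Du and Zhang \cite{DZ}. To our knowledge, parts (b) and (c) go beyond the known estimates even for the paraboloid. For example, when $n=p=3$ and $2<\alpha<3$, the exponent in \cite{DGOWWZ} is $\alpha-2$, whereas the sharp one is $(\alpha-2)/2$.
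\item Part (c) determines the best $\sigma$ for all $p$. In (b) the threshold $6/(3-a)$ is optimal, since $\sigma_1>\sigma_0\ge0$ below it.
\item The bound $a\le 6/(n+7)$ is asymptotically optimal. Indeed, $\sigma_1>0$ at $p=p_c$ exactly when $a^2-(n+4)a+6<0$, and this holds for $6/(n+3)<a\le1$.
\item The example giving $\sigma_1$ uses the arithmetic of the paraboloid. We do not claim that it has a counterpart for eigenfunctions.
\end{enumerate}

\subsection{Overview of the proof}
We follow a wave packet through a nested sequence of frequency caps, as in the broad--narrow method \cite{BG,DZ}.
\begin{enumerate}[1.]
\item At each scale we record the dimension spanned by those neighbouring caps that carry at least as much energy as the current one.
\item While this dimension is small, lower dimensional decoupling \cite{BD} gives a gain. We iterate it in a weighted $L^2$ form, in the spirit of \cite{CIW,Kim}.
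\item The scales at which the dimension increases give a lower bound for the volume spanned by the tubes through a point. A single application of the multilinear Kakeya inequality, with its sharp dependence on that volume, then limits how much of the measure a tube can meet.
\end{enumerate}
The main new point is that steps 2 and 3 can be run together, with a dimension that changes from scale to scale, and that they balance exactly at $p=6/(3-a)$. For $n=3$ we reach the full range $a\le1$ by adding polynomial partitioning. That part follows the scheme of \cite{Gu,DGL,DGOWWZ}, with curved tubes handled as in \cite{GHI}.

\subsection{Layout of the paper}
Section \ref{s:tools} contains the standard reductions, and Section \ref{s:dec} carries out the three steps above. Theorem \ref{thm:op} is proved in Sections \ref{s:high} and \ref{s:three}. Section \ref{s:final} returns to eigenfunctions and gives the examples. Two geometric tools are collected in Section \ref{s:app}.

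\section{Microlocal tools}\label{s:tools}

\subsection{The smoothed spectral projector}
All our estimates for $\cT$ are uniform over compact families of phases and over amplitudes with fixed support that are bounded in $C^\infty$.

\begin{lemma}\label{lem:transfer}
Suppose that \eqref{R} holds for all elliptic phases, with $\sigma\ge0$. If $\mu$ satisfies \eqref{frostman} with an exponent $\alpha'\le\alpha$, then
\[
\|\varphi_\la\|_{L^p(\mu)}\lesssim\la^{\frac{n-1}2-\frac{\alpha'}p+\frac{\sigma+\eps}p}.
\]
If \eqref{R} holds with $\eps=0$, so does this bound.
\end{lemma}

\begin{proof}
By \cite[Lemma 5.1.3]{So} or \cite[Theorem 4]{BGT},
\[
\varphi_\la(x)=\la^{\frac{n-1}2}\int e^{-i\la d_g(x,y)}\psi_\la(x,y)\varphi_\la(y)\,dy+O(1).
\]
Here $\psi_\la$ is bounded in $C^\infty$ and is supported where $d_g(x,y)$ is comparable to a small fixed constant. Localize $x$ near a point $x_0$, and write $y$ in geodesic polar coordinates $(r,\omega)$ about $x_0$. For fixed $r$, the map $\omega\mapsto\nabla_xd_g(x,y)$ parametrizes part of the unit cosphere at $x$, so the phase is elliptic. The dilate of $\la^{\alpha'}\mu$ by $\la$ is a bounded multiple of a measure in $\fM_{\alpha'}\subset\fM_\alpha$. Apply \eqref{R} and integrate in $r$.
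\end{proof}

\subsection{Normal form and rescaling}
We call $\cT$ \emph{reduced} if $\psi$ is supported in $[-2,2]^{2n-1}$ and
\[
\phi(x,\omega)=x'\cdot\omega+\tfrac12x_n|\omega|^2+E(x,\omega),\qquad |\partial_x^\beta\partial_\omega^\gamma E|\le\eta\quad(|\beta|,|\gamma|\le4),
\]
where all derivatives of $E$ are bounded and $\eta$ is a small dimensional constant. Constants may depend on finitely many derivatives of $E$ and $\psi$.

It suffices to treat reduced operators; compare \cite[Section 4]{GHI}. To see this, work near a point of the support, taken to be the origin, with $\partial_{x'}\partial_\omega\phi$ invertible there. Use $(\partial_\omega\phi(x,0)-\partial_\omega\phi(0,0),x_n)$ as the new $x$, and subtract functions of $x$ alone and of $\omega$ alone. The phase becomes $x'\cdot\omega+O(|x||\omega|^2)$. By ellipticity, linear changes of variables make $\partial_{x_n}\partial_\omega^2\phi(0,0)$ the identity. Now substitute $(r^2x',rx_n,r\omega)$, divide by $r^3$, and cut off the error. This gives $E=O(r)$ in $C^\infty$.

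Write $\Phi(x,\omega)=\la\phi(x/\la,\omega)$. For bounded $\omega$, the map $x\mapsto(\partial_\omega\Phi(x,\omega),x_n)$ is a bi-Lipschitz diffeomorphism of $\R^n$. Also
\begin{equation}\label{lip}
\partial_\omega\Phi(x,\omega)-\partial_\omega\Phi(y,\omega)-\partial_\omega\Phi(x,\tilde\omega)+\partial_\omega\Phi(y,\tilde\omega)=(x_n-y_n)(\omega-\tilde\omega)+O(\eta|x-y||\omega-\tilde\omega|).
\end{equation}
Let $G(x,\omega)$ be the vector with last coordinate $1$ that is annihilated by $\partial_x\partial_\omega\Phi(x,\omega)$. Then $G=(-\omega,1)+O(\eta)$ in the $C^2$ norm with respect to $\omega$.

Let $\tau$ be a cube in $\R^{n-1}$ with centre $\omega_\tau$ and side $1/t$, where $1\le t\le\la^{1/2}$. Put
\[
z=\Lambda_\tau(x)=\bigl(t^{-1}\partial_\omega\Phi(x,\omega_\tau),\,t^{-2}x_n\bigr),\qquad\omega=\omega_\tau+\xi/t,\qquad\la'=\la/t^2 .
\]
Taylor's formula gives
\begin{gather}
\Phi(x,\omega)-\Phi(x,\omega_\tau)=z'\cdot\xi+\tfrac12z_n|\xi|^2+\la'E_\tau(z/\la',\xi),\label{rescale}\\
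E_\tau(y,\xi)=\int_0^1(1-s)\bigl\langle\partial_\omega^2E(\tilde x,\omega_\tau+s\xi/t)\,\xi,\xi\bigr\rangle\,ds,\notag
\end{gather}
where $\tilde x$ is defined by $(\partial_\omega\phi(\tilde x,\omega_\tau),\tilde x_n)=(y'/t,y_n)$. On any $z$-cube of side $\la'$, and for bounded $\xi$, the right side of \eqref{rescale} is a reduced phase at frequency $\la'$, after a translation and a cutoff. This operation multiplies $\eta$ by a constant, as does the localization in Lemma \ref{lem:tomas} below. We use each operation at most once, so we do not track $\eta$.

The Jacobian of $\Lambda_\tau$ is comparable to $t^{-n-1}$. The preimage of a ball of radius $r$ is covered by $O(t)$ balls of radius $rt$. Hence
\begin{equation}\label{measure}
\nu\bigl(\Lambda_\tau^{-1}B(z;r)\bigr)\lesssim t^{\alpha+1}r^\alpha\qquad(r\ge1,\ \nu\in\fM_\alpha).
\end{equation}

\subsection{Raising the Lebesgue exponent}
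The next lemma is Tomas's argument \cite{To}.

\begin{lemma}\label{lem:tomas}
Suppose that \eqref{R} holds for all reduced operators at an exponent $p_1\ge2$, with $\sigma\ge0$. Let $p>p_1$ and $\sigma'=\sigma-(n-1)(p-p_1)/4$. Then \eqref{R} holds at $p$ with exponent $\max\{\sigma',0\}$. If $\sigma'<0$, it holds with $\eps=0$.
\end{lemma}

\begin{proof}
On a cube of side $r\le\la$ centred at $x_0$, the phase $\Phi(x_0+\cdot,\omega)-\Phi(x_0,\omega)$ is reduced at frequency $r$. So \eqref{R} holds on this cube with $r$ in place of $\la$.

By stationary phase, the kernel of $\cT\cT^*$ is $O((1+|x-y|)^{-(n-1)/2})$. Decompose it smoothly into dyadic pieces on which $1+|x-y|\sim r$. Each piece maps $L^1(\nu)$ to $L^\infty(\nu)$ with norm $O(r^{-(n-1)/2})$. Next write the cutoff in $x-y$ as an absolutely convergent integral of characters, and localize $x$ and $y$ to neighbouring cubes of side $r$. This shows that the piece maps $L^{p_1'}(\nu)$ to $L^{p_1}(\nu)$ with norm $O(r^{2\sigma/p_1+\eps})$. By interpolation, its norm from $L^{p'}(\nu)$ to $L^p(\nu)$ is $O(r^{2\sigma'/p+\eps})$. Sum over dyadic $r\lesssim\la$.
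\end{proof}

\subsection{Wave packets}\label{s:packets}
Fix a small $\delta>0$, and let $\la$ be large. Let $K$ be a power of $4$ with $\la^\delta\le K<4\la^\delta$. We write $U\lap V$ if $U\le C_\delta K^CV$, where \emph{$C$ depends only on $n$}. Such losses are acceptable in \eqref{R}, because $\delta$ is arbitrary. We normalize $\|f\|_2\lesssim1$. Errors smaller than every negative power of $\la$ are called negligible and are omitted.

Let $B$ be a cube of side $R=\rho^2$, where $R$ is a power of $K$ with $K^{50}\le R\le\la/K$. For the largest such $R$, the support of $\cT f$ is covered by $\lap1$ cubes of this size.

Let $\theta$ run over the dyadic cubes of side $1/\rho$ in $\R^{n-1}$. Choose bumps $\chi_\theta$ supported in $2\theta$ with $\sum\chi_\theta^2=1$. Let $x_B$ be the centre of $B$. Expanding $\chi_\theta fe^{i\Phi(x_B,\cdot)}$ in a Fourier series on $2\theta$ gives
\[
f=\sum_Tf_T,\qquad f_T=c_T\,\chi_{\theta_T}(\omega)\,e^{-iv\cdot\omega-i\Phi(x_B,\omega)},\qquad T=(\theta_T,v),\quad v\in\pi\rho\Z^{n-1}.
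\]
Let $\omega_T$ be the centre of $\theta_T$, and put $v_T=v+\partial_\omega\Phi(x_B,\omega_T)$. The \emph{energy} of the packet is $e_T=|c_T|^2\rho^{1-n}$. We also use $T$ for its tube, and more generally set
\[
cT=\{x\in2B:\ |\partial_\omega\Phi(x,\omega_T)-v_T|\le cK\rho\},\qquad 1\le c\le7 .
\]
We discard the packets for which $T$ is empty or $2\theta_T$ misses the $\omega$-support of $\psi$. The following properties hold.
\begin{enumerate}[(W1)]
\item $\sum_Te_T\lesssim\|f\|_2^2$, and $\|\sum_{T\in\W}f_T\|_2^2\lesssim\sum_{T\in\W}e_T$ for every family $\W$.
\item $|\cT f_T|^2\lesssim\rho^{1-n}e_T$. At each $x\in2B$, the packets with $x\notin T$ make a negligible total contribution.
\item There is a polynomial curve $\Gamma_T(s)=(\gamma_T(s),s)$ of degree at most $N_0=\lceil1/\delta\rceil$ such that, for $x\in7T$,
\[
|x-\Gamma_T(x_n)|\lesssim K\rho,\qquad|\Gamma_T'(x_n)-G(x,\omega_T)|\lesssim K/\rho .
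\]
\end{enumerate}
Property (W1) is Plancherel's theorem, and (W2) follows by integration by parts in $\omega$. For (W3), note that the curve $\partial_\omega\Phi(x,\omega_T)=v_T$ has $k$th derivative $O(\la^{1-k})$ as a function of $x_n$. Take its Taylor polynomial at $(x_B)_n$, and use $(R/\la)^{N_0}\le\la^{-1}$.

\section{Decoupling with a variable dimension}\label{s:dec}

Fix $\nu\in\fM_\alpha$, a cube $B$ as above, and a family of packets of total energy $O(1)$. Put $F=\sum_T\cT f_T$ and $F_\tau=\sum_{\theta_T\subset\tau}\cT f_T$. For $0\le D\le n-1$ let
\[
\beta_D=\frac2{D+2},\qquad q_D=\frac2{1-\beta_D}=\frac{2(D+2)}D\quad(q_0=\infty).
\]

\subsection{Caps and tiles}
The \emph{levels} are the powers of $K$ between $K^{10}$ and $\rho K^{-10}$. There are at most $1/\delta$ of them. The smallest is $t_0\lap1$, and the largest is $t_*\gtrapprox\rho$.

A \emph{cap} of level $t$ is a dyadic cube $\tau\subset\R^{n-1}$ of side $1/t$. Its \emph{children} are the caps of level $Kt$ inside it. The \emph{tiles} $S$ of $\tau$ are the preimages under $\Lambda_\tau$ of the cubes of a lattice of side $K^3$; we keep those that meet $B$. Dilates $cS$ are taken in the variable $z$. We also partition $B$ into cubes $Q$ of side $\rho$, with centres $x_Q$.

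A tile has diameter $O(K^3t^2)$. So \eqref{lip} and \eqref{measure} give the following.
\begin{enumerate}[(G1)]
\item $|S|\lap t^{n+1}$ and $\nu(S)\lap t^{\alpha+1}$.
\item Let $1\le c\le6$. If $\theta_T\subset\tau$ and $cT$ meets $4S$, then $4S\subset(c+1)T$. If $cT$ meets $Q$, then $Q\subset(c+1)T$.
\item If $S$ meets a tile $S'$ of a child of $\tau$, then $4S\subset2S'$.
\end{enumerate}

\begin{lemma}\label{lem:tile}
Let $S$ be a tile of a cap $\tau$ of level $t<t_*$.
\begin{enumerate}[(a)]
\item For every child $\tau'$, $\ \|F_{\tau'}\|^2_{L^{q_D}(2S)}\lesssim t^{-(n+1)\beta_D}\|F_{\tau'}\|^2_{L^2(4S)}$.
\item Let $\mathcal N$ be a set of children whose centres lie within $n/(Kt)$ of an affine $D$-plane. Then
\[
\Bigl\|\sum_{\tau'\in\mathcal N}F_{\tau'}\Bigr\|^2_{L^{q_D}(2S)}\le C_\delta K^\delta\sum_{\tau'\in\mathcal N}\|F_{\tau'}\|^2_{L^{q_D}(4S)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
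Use the variables $(z,\xi)$. Multiply each $F_{\tau'}$ by $e^{-i\Phi(x,\omega_\tau)}$, and by a cutoff at scale $K^3$ that equals $1$ on $2S$ and is supported in $4S$.

We have $t,\la'\ge K^{10}$. Hence, on $4S$, the $z$-gradient of the phase \eqref{rescale} equals $(\xi,\mathfrak q(\xi))+O(K^{-7})$. Here $\mathfrak q$ is a quadratic form, depending only on $S$, that is $O(\eta)$-close to $|\xi|^2/2$. Integrating by parts in $z$, we see that up to a negligible error the Fourier transform of the function indexed by $\tau'$ is supported in the $K^{-2}$-neighbourhood of the graph of $\mathfrak q$ over the rescaled cube $2\tau'$. Part (a) is now Bernstein's inequality.

If $D=0$, then $\mathcal N$ has $O(1)$ elements and (b) is trivial. Otherwise, an affine change of frequency variables makes $\mathfrak q=|\xi|^2/2$ and turns the plane into $\R^D\times\{0\}$. Fix the variables $z_{D+1},\dots,z_{n-1}$. In the remaining variables, the Fourier supports lie in the $O(K^{-2})$-neighbourhood of the paraboloid in $\R^{D+1}$, over boundedly overlapping balls of radius $O(1/K)$. The Bourgain--Demeter theorem \cite{BD} gives $\ell^2$ decoupling into such pieces in $L^{q_D}$, with constant $O_\delta(K^{\delta/2})$. Integrate in the fixed variables, using Minkowski's inequality.
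\end{proof}

\subsection{Ranks and types}
For a tile $S$ of $\tau$ and a child $\tau'$, put
\[
e(S,\tau')=\sum\{e_T:\ \theta_T\subset\tau',\ 5T\cap S\ne\emptyset\}.
\]
If this is zero, then $F_{\tau'}$ is negligible on $4S$. We then ignore $\tau'$ on $S$ and set $d(S,\tau')=0$. Otherwise the \emph{rank} $d(S,\tau')$ is the least $d$ with the following property: the centres of all children $\tau''$ with $e(S,\tau'')\ge e(S,\tau')$ lie within $n/(Kt)$ of one affine $d$-plane.

The children of positive energy and rank at most $D$ satisfy the hypothesis of Lemma \ref{lem:tile}(b). To see this, apply the definition to the one of least energy.

Fix an integer $0\le m\le n-2$. Let $x\in B$ and let $\tau$ be a cap. Every cap $\zeta'\supset\tau$ of level greater than $t_0$ has a parent $\zeta$, and hence a rank $d(S,\zeta')$, where $S$ is the tile of $\zeta$ containing $x$. For $1\le k\le m+1$, let $t_k$ be the smallest level at which this rank is at least $k$. Put $t_k=t_*$ if there is no such level. We call $\bt=(t_1\le\dots\le t_{m+1})$ the \emph{type} of $(x,\tau)$. There are $O_\delta(1)$ types.

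Given a Borel set $X\subset B$, a type $\bt$ and a cap $\tau$ of level $t_{m+1}$, let
\[
X^{\bt}_\tau=\{x\in X:\ (x,\tau)\text{ has type }\bt\}.
\]
For a cap $\tau$ of level $t$, a set $Y\subset B$ and $0<\beta\le1$, define
\[
\cL_\beta(\tau,Y)=\sum_S\|F_\tau\|_{L^2(2S)}^2\bigl(t^{-\alpha-1}\nu(Y\cap S)\bigr)^\beta .
\]
By (G1), $\cL_\beta\lap\cL_{\beta'}$ if $\beta'\le\beta$. When a level has been specified, $\tau(T)$ denotes the cap of that level containing $\theta_T$.

\begin{proposition}\label{prop:dec}
We have
\begin{equation}\label{dec1}
\int_X|F|^2d\nu\lap\sum_{\bt}\ \prod_{D=0}^m\Bigl(\frac{t_{D+1}}{t_D}\Bigr)^{-a\beta_D}\sum_{\tau\text{ of level }t_{m+1}}\cL_{\beta_m}(\tau,X_\tau^{\bt}).
\end{equation}
Moreover, let $Y_\tau\subset B$ be sets indexed by the caps of some level $t$. If $\beta=\beta_{n-1}$, or if $t=t_*$, then
\begin{equation}\label{dec2}
\sum_\tau\cL_\beta(\tau,Y_\tau)\lap\rho^2\Bigl[\Bigl(\frac\rho t\Bigr)^{-a}\rho^{-\alpha-1}\sum_Te_T\,\nu(Y_{\tau(T)}\cap2T)\Bigr]^\beta .
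\end{equation}
\end{proposition}

\begin{proof}
For a cap of level $t$ put
\[
\cP_D(\tau,Y)=t^{a\beta_D}\sum_S\|F_\tau\|^2_{L^{q_D}(2S)}\,\nu(Y\cap S)^{\beta_D}.
\]
H\"older's inequality and (G1) give $\cL_{\beta_D}\lap\cP_D$.

Let $\tau'$ be a child of $\tau$, with tiles $S'$. By (G3), each $S$ meets $O(1)$ tiles $S'$. The sets $4S$ have bounded overlap, and $2/q_D+\beta_D=1$. So H\"older's inequality, applied within each $S'$, gives
\begin{equation}\label{regroup}
\sum_S\|F_{\tau'}\|^2_{L^{q_D}(4S)}\,\nu(Y\cap S)^{\beta_D}\lesssim\sum_{S'}\|F_{\tau'}\|^2_{L^{q_D}(2S')}\,\nu(Y\cap S')^{\beta_D}.
\end{equation}
The same inequality holds, more simply, with $L^2$ in place of $L^{q_D}$.

On each $S$, split $F_\tau$ into the children of rank at most $D$ and the rest. Apply Lemma \ref{lem:tile}(b) to the first group. Apply the triangle inequality and Lemma \ref{lem:tile}(a) to the second. With \eqref{regroup} this yields
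\begin{equation}\label{step}
\begin{aligned}
\cP_D(\tau,Y)\le{}&C_\delta K^{\delta-a\beta_D}\sum_{\tau'}\cP_D\bigl(\tau',Y\cap\{d\le D\}\bigr)\\
&+CK^C\sum_{\tau'}\sum_{j>D}\cL_{\beta_D}\bigl(\tau',Y\cap\{d=j\}\bigr).
\end{aligned}
\end{equation}
Here $\{d=j\}$ is the union of the tiles $S$ with $d(S,\tau')=j$. Treating every child as we treated the second group gives instead
\begin{equation}\label{trivial}
\cP_D(\tau,Y)\lap\sum_{\tau'}\cL_{\beta_D}(\tau',Y).
\end{equation}

To prove \eqref{dec1}, start from $\int_X|F|^2d\nu\lap\sum_\tau\cP_0(\tau,X)$ at level $t_0$, and iterate \eqref{step}. In a term of the second sum with $j\le m$, use $\cL_{\beta_D}\lap\cL_{\beta_j}\lap\cP_j$ and continue with $j$ in place of $D$. If $j>m$, use $\cL_{\beta_D}\lap\cL_{\beta_m}$ and stop. For the passage to level $t_*$ use \eqref{trivial}, and stop in the same way.

Along each branch the loss $K^C$ occurs at most $m+3$ times. The factors $C_\delta K^\delta$ multiply to $O_\delta(K)$. Every other step between the levels $t_D$ and $t_{D+1}$ gains $K^{-a\beta_D}$. The set reached at the end of a branch of type $\bt$ is contained in $X_\tau^{\bt}$. This proves \eqref{dec1}.

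For \eqref{dec2}, suppose first that $t=t_*$. Then each $2S$ meets $\lap1$ tubes with $\theta_T\subset\tau$, and each such tube meets $\lap1$ of the sets $2S$. By (W2) and (G2), the left side of \eqref{dec2} is
\[
\lap\rho^2\sum_Te_T\bigl(\rho^{-\alpha-1}\nu(Y_{\tau(T)}\cap2T)\bigr)^\beta .
\]
H\"older's inequality finishes this case. If $t<t_*$ and $\beta=\beta_{n-1}$, pass to $\cP_{n-1}$ and iterate \eqref{step}, whose second sum is now empty. End with \eqref{trivial}. This gains $(\rho/t)^{-a\beta}$ and reduces to the first case.
\end{proof}

\subsection{Transversality}
Fix $X$ and a type $\bt$, and let $\tau(T)$ refer to the level $t_{m+1}$. For a cap $\zeta$ of level at most $t_{m+1}$, put
\[
e_\zeta(Q)=\sum\{e_T:\ \theta_T\subset\zeta,\ 3T\cap Q\neq\emptyset,\ X^{\bt}_{\tau(T)}\cap Q\ne\emptyset\}.
\]
Let $e(Q)$ be the same sum without the condition $\theta_T\subset\zeta$. Then
\begin{equation}\label{incidence}
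\sum_Te_T\,\nu(X^{\bt}_{\tau(T)}\cap2T)\le\sum_Qe(Q)\,\nu(X\cap Q).
\end{equation}

\begin{proposition}\label{prop:kak}
Suppose that $1\le k\le m+1$ and $t_k<t_*$.
\begin{enumerate}[(a)]
\item $\sum_Qe(Q)^{(k+1)/k}\lap(t_1\cdots t_k)^{1/k}$.
\item Let $\zeta$ have level $t_k/K$, and let $\mathcal Q$ be a collection of cubes $Q$. Let $e[\zeta,\mathcal Q]$ be the total energy of the packets with $\theta_T\subset\zeta$ for which $7T$ contains a cube of $\mathcal Q$. Then
\[
\sum_{Q\in\mathcal Q}e_\zeta(Q)^{(k+1)/k}\lap t_k\,e[\zeta,\mathcal Q]^{(k+1)/k}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $j\le k$ and let $\zeta$ have level $t_j/K$. Let $V\subset\R^n$ be a subspace of dimension at most $j$ that contains a vector $(v',1)$ with $|v'|\lesssim1$. We claim that the packets satisfying
\begin{equation}\label{good}
\theta_T\subset\zeta,\qquad Q\subset7T,\qquad\dist(G(x_Q,\omega_T),V)\gtrsim1/t_j
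\end{equation}
have total energy at least $K^{1-n}e_\zeta(Q)$.

We may assume that $e_\zeta(Q)>0$. Choose a child $\zeta'$ with $e_{\zeta'}(Q)\ge K^{1-n}e_\zeta(Q)$. There is a cap $\tau\subset\zeta'$ and a point $x\in X_\tau^{\bt}\cap Q$. Let $S$ be the tile of $\zeta$ containing $x$. By the definition of $t_j$, we have $d(S,\zeta')\ge j$. By (G2), we have $e(S,\zeta')\ge e_{\zeta'}(Q)$.

On $\zeta$, the map $G(x_Q,\cdot)$ differs by $O(K^2t_j^{-2})=o(1/t_j)$ from an affine bi-Lipschitz map onto $\R^{n-1}\times\{1\}$. The preimage of $V$ under that affine map lies in an affine $(j-1)$-plane $\Pi$. Since $d(S,\zeta')\ge j$, some child $\zeta''$ with $e(S,\zeta'')\ge e(S,\zeta')$ has its centre at distance more than $n/t_j$ from $\Pi$. All of $\zeta''$ is then at distance at least $1/t_j$ from $\Pi$. Because $V$ contains $(v',1)$, the distance from a point of $\R^{n-1}\times\{1\}$ to $V$ is comparable to its distance to $V\cap(\R^{n-1}\times\{1\})$. Together with (G2), this shows that every packet counted in $e(S,\zeta'')$ satisfies \eqref{good}. The claim follows.

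For a packet with $Q\subset7T$, consider the arc of $\Gamma_T$ on which $|s-(x_Q)_n|\le\rho$. It lies within $O(K\rho)$ of $Q$. On it, $\Gamma_T'=G(x_Q,\omega_T)+O(K/\rho)$, and $K/\rho=o(1/t_j)$.

Choose a packet $T_0$ counted in $e(Q)$, and a point on its arc. Then, for $j=1,\dots,k$ in turn, choose $T_j$ and a point on its arc. At step $j$, let $V$ be the span of the tangent vectors already chosen, and let $T_j$ be any packet that satisfies \eqref{good} for some $\zeta$ of level $t_j/K$. By the claim, summed over $\zeta$, the available energy is $\gtrapprox e(Q)$ at each step. The unit tangent vectors so obtained satisfy $|v_0\wedge\dots\wedge v_k|\gtrsim(t_1\cdots t_k)^{-1}$.

Apply Theorem \ref{thm:kakeya} with $r=CK\rho$, using boundedly many translates of the lattice. For each $Q$, all the arcs lie in one lattice cube, and the bracket in \eqref{kakeya} for that cube is $\gtrapprox e(Q)^{k+1}/(t_1\cdots t_k)$. Each lattice cube serves $\lap1$ cubes $Q$. This proves (a).

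For (b), argue in the same way with the packets counted in $e[\zeta,\mathcal Q]$. At every step use the claim with $j=k$ and the given cap $\zeta$. The wedge product is then $\gtrsim t_k^{-k}$.
\end{proof}

\section{Proof of Theorem \ref{thm:op}: the $L^2$ estimate and the case $n\ge4$}\label{s:high}

In this section $R$ is as large as Section \ref{s:packets} allows, and $F=\cT f$ on $B$.

\subsection{Part (a)}
Apply \eqref{dec1} with $X=B$ and $m=n-2$. Fix a type, and put $t=t_{n-1}$. Since $\beta_D\ge2/n$ for $D\le n-2$, the product in \eqref{dec1} is $\lap t^{-2a/n}$. As $\rho^{2-2a/n}=R^{\alpha/n}$, it suffices to show that
\begin{equation}\label{L2goal}
\sum_\tau\cL_{2/n}(\tau,X^{\bt}_\tau)\lap\rho^2(\rho/t)^{-2a/n}.
\end{equation}
If $t=t_*$, this follows from \eqref{dec2} and $\nu(2T)\lap\rho^{\alpha+1}$.

Suppose that $t<t_*$, and let $\zeta$ have level $t/K$. Sort the cubes $Q$ into groups $\mathcal Q$ according to which cube of a lattice of side $R/t$ contains $\partial_\omega\Phi(x_Q,\omega_\zeta)$. Each group has total measure $O(t(R/t)^\alpha)$. By \eqref{lip}, each $7T$ with $\theta_T\subset\zeta$ meets $\lap1$ groups. H\"older's inequality, the bound $\nu(Q)\lesssim\rho^\alpha$ and Proposition \ref{prop:kak}(b) with $k=n-1$ give
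\begin{align*}
\sum_{Q\in\mathcal Q}e_\zeta(Q)\nu(Q)&\lap e[\zeta,\mathcal Q]\;t^{\frac{n-1}n}\bigl(\rho^{\alpha(n-1)}\,t\,(R/t)^\alpha\bigr)^{\frac1n}\\
&=e[\zeta,\mathcal Q]\;\rho^{\alpha+1}(\rho/t)^{-a/n}.
\end{align*}
Sum over $\mathcal Q$ and $\zeta$, and use \eqref{incidence}. The bracket in \eqref{dec2} is then $\lap(\rho/t)^{-a(n+1)/n}$. Since $\cL_{2/n}\lap\cL_{\beta_{n-1}}$ and $\beta_{n-1}=2/(n+1)$, we obtain \eqref{L2goal}. \qed

\subsection{Part (b) for $n\ge4$}
Let
\[
p=\frac6{3-a},\qquad w=\frac p2-1=\frac{pa}6 .
\]
Then $2\sigma_0=2-a-(n-1)w$. This is nonnegative, because $(n+7)a\le6$. By Lemma \ref{lem:tomas}, it suffices to prove \eqref{R} for this $p$ with $\sigma=\sigma_0$.

We have $|F|\lesssim1$. By dyadic pigeonholing in the size of $F$ and in the measure of the level set inside each cube $Q$, we are reduced to the following situation. There is a set $X\subset B$ on which $|F|\sim h$. It meets exactly $\mathcal N$ cubes $Q$, and $\nu(X\cap Q)\sim\nu_0$ for each of them. With $N=\nu(X)\sim\nu_0\mathcal N$, we must prove
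\begin{equation}\label{goal}
h^pN\lap\rho^{2\sigma_0}.
\end{equation}
We may assume $h^pN\ge1$, so negligible errors are harmless. Apply \eqref{dec1} with $m=2$, and choose the type $\bt=(t_1,t_2,t_3)$ that gives the largest term. Put $t=t_3$ and $\ell=\sum_Qe(Q)$.

\emph{Step 1: a bound for $\ell$.} Clearly $\ell\lesssim\mathcal N$. Also $\ell\lap\rho$, since each $3T$ meets $\lap\rho$ cubes. If $t_k<t_*$, then H\"older's inequality and Proposition \ref{prop:kak}(a) give $\ell^{k+1}\lap\mathcal Nt_1\cdots t_k$. If $t_k=t_*$, then $t_k/\ell\gtrapprox1$. Hence
\begin{equation}\label{ell}
\frac\ell{\mathcal N}\lap\prod_{k=1}^3\min\Bigl\{1,\frac{t_k}\ell\Bigr\}.
\end{equation}

\emph{Step 2: the last level.} For a tile $S$ of a cap $\tau$ of level $t$, let $n_S$ be the number of cubes $Q$ that meet $X_\tau^{\bt}\cap S$. Put
\[
Y_S=\|F_\tau\|_{L^2(2S)}^2,\qquad b_S=t^{-\alpha-1}\nu(X^{\bt}_\tau\cap S),\qquad u_S=\min\{1,\,n_S\rho/t^2\}.
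\]
Each $S\cap Q$ is covered by $\lap\rho/t$ balls of radius $t$. With (G1), this gives $b_S\lap u_S$.

We claim the following three bounds, where the sums run over all $\tau$ and $S$:
\begin{equation}\label{three}
\sum Y_S\lesssim\rho^2,\qquad\sum Y_Su_S\lap\rho\ell,\qquad\sum Y_Sb_S^{\frac2{n+1}}\lap\rho^2\Bigl[\Bigl(\frac\rho t\Bigr)^{-a}\frac{\nu_0\ell}{\rho^{\alpha+1}}\Bigr]^{\frac2{n+1}}.
\end{equation}
The third is \eqref{dec2} together with \eqref{incidence}. For the other two we use H\"ormander's $L^2$ estimate for nondegenerate phases \cite[Theorem 2.1.1]{So}, which says that
\[
\int|\cT g(x',x_n)|^2dx'\lesssim\|g\|_2^2\qquad\text{uniformly in }x_n .
\]
The first bound follows by integrating in $x_n$.

For the second, fix a cube $Q$ that meets $X_\tau^{\bt}$. The sets $2S$ with $S\cap Q\ne\emptyset$ lie in a horizontal slab of height $\lap\rho+t^2$. By (G2), the only packets of $F_\tau$ that matter on these sets are counted in $e_\tau(Q)$. Therefore
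\[
\sum_{S\cap Q\neq\emptyset}Y_S\lap(\rho+t^2)\,e_\tau(Q).
\]
Since $u_S\le n_S\min\{1,\rho/t^2\}$, summing over $Q$ and $\tau$ gives the second bound.

Now put $\gamma_1=(n+1)a/6$ and $\gamma_2=2a/p=a(3-a)/3$. Note that $2\gamma_1/(n+1)=a/3=1-2/p$. The two conditions contained in $a\le a_n$ give
\[
\gamma_1+\gamma_2\le\frac{(n+7)a}6\le1,\qquad\frac a3+\gamma_2=\frac{a(4-a)}3\le\frac12 .
\]
Thus $b_S^{1/2}\lap b_S^{a/3}u_S^{\gamma_2}$. We apply H\"older's inequality to the sums in \eqref{three}, with weights $1-\gamma_1-\gamma_2$, $\gamma_2$ and $\gamma_1$. The result is
\begin{equation}\label{last}
\sum_\tau\cL_{1/2}(\tau,X_\tau^{\bt})\lap\rho^2\Bigl[\Bigl(\frac\rho t\Bigr)^{-a}\frac{\nu_0\ell}{\rho^{\alpha+1}}\Bigr]^{1-\frac2p}\Bigl(\frac\ell\rho\Bigr)^{\frac{2a}p}.
\end{equation}

\emph{Step 3: the exponents.} Write $t_k=\rho^{s_k}$ and $D(s)=\#\{k\le3:s_k<s\}$. Put
\[
(b_0,b_1,b_2,b_3)=\bigl(1,\tfrac23,\tfrac12,1-\tfrac2p\bigr),\qquad c_D=\tfrac{pa}2(1-b_D).
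\]
By \eqref{dec1} and \eqref{last},
\[
h^2N\lap\rho^{2-a\int_0^1b_{D(s)}ds}\Bigl(\frac{\nu_0\ell}{\rho^{\alpha+1}}\Bigr)^{1-\frac2p}\Bigl(\frac\ell\rho\Bigr)^{\frac{2a}p}.
\]
Raise this to the power $p/2$ and divide by $N^w\sim(\nu_0\mathcal N)^w$. The quantity $\nu_0$ cancels. Since $p-(\alpha+1)w=2\sigma_0+pa/2$, we get
\begin{equation}\label{final}
h^pN\lap\rho^{2\sigma_0}\;\rho^{\int_0^1c_{D(s)}ds}\Bigl(\frac\ell{\mathcal N}\Bigr)^w\Bigl(\frac\ell\rho\Bigr)^a .
\end{equation}
Here $(c_0,c_1,c_2,c_3)=(0,\frac{pa}6,\frac{pa}4,a)$. Because $w=pa/6$ and $2\le p\le4$, we have
\[
c_D\le\min\{a,\,wD\}\qquad(0\le D\le3).
\]
Let $y\in[0,1]$ be the point nearest to $\log_\rho\ell$. Then
\[
\int_0^1c_{D(s)}\,ds\le w\int_0^yD(s)\,ds+a(1-y)=w\sum_{k=1}^3(y-s_k)_++a(1-y).
\]
On the other hand, \eqref{ell} and $\ell\lap\rho$ give
\[
(\ell/\mathcal N)^w\lap\rho^{-w\sum_k(y-s_k)_+},\qquad(\ell/\rho)^a\lap\rho^{-a(1-y)}.
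\]
So \eqref{final} implies \eqref{goal}. \qed

\section{Proof of Theorem \ref{thm:op} in three dimensions}\label{s:three}

In this section $n=3$ and $2\le\alpha\le3$. Part (b) is contained in part (c). We call reduced operators $\cT_1,\dots,\cT_A$ \emph{$\kappa$-separated} if they have the same phase and the $\omega$-supports of their amplitudes are at mutual distance at least $\kappa$. Constants may depend on $\kappa$.

\subsection{Packets tangent to a plane}
A family of packets is \emph{flat} on a set $Y\subset B$ if the following holds. For every $x\in Y$ there is a unit vector $u$ such that $|u\cdot G(x,\omega_T)|\le K^5/\rho$ for all $T$ in the family with $x\in6T$.

\begin{lemma}\label{lem:flat}
Let $\cT_1,\cT_2$ be $\kappa$-separated. For $i=1,2$ let $F_i=\sum_{T\in\W_i}\cT_if_T$, where $\W_i$ has total energy $O(1)$ and is flat on $Y$. Then for all $h>0$,
\[
h^3\,\nu\{x\in Y:\ \min(|F_1(x)|,|F_2(x)|)>h\}\lap R^{(\alpha-2)/4}.
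\]
\end{lemma}

\begin{proof}
We first show that, for $X'\subset Y$,
\begin{equation}\label{flat}
\int_{X'}|F_i|^2d\nu\lap\rho^{-2/3}\max_{T\in\W_i}\nu(X'\cap2T)^{2/3}.
\end{equation}
Let $S$ be a tile of a cap $\tau$ of level $t<t_*$, and suppose that $S$ contains a point $x\in Y$. By (G2), every packet counted in some $e(S,\tau')$ has $x\in6T$. If there is such a packet, then $|u'|\gtrsim1$. So the function $\omega\mapsto u\cdot G(x,\omega)$ has gradient comparable to $1$ and bounded second derivatives. The frequencies $\omega_T$ of these packets therefore lie within $O(t^{-2}+K^5/\rho)=o(1/(Kt))$ of a line. It follows that all ranks on $S$ are at most $1$.

Thus in \eqref{dec1} with $m=1$, only types with $t_2=t_*$ contribute. For these types the product is $\lap\rho^{-2a/3}$. Now \eqref{flat} follows from \eqref{dec2} with $\beta=2/3$, since $2-\frac23a-\frac23(\alpha+1)=-\frac23$.

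Let $X$ be the set in the statement, and let $N=\nu(X)$. We may assume $h^3N\ge1$. Let $H>0$. For each $i$ separately, start with $X$, and delete a tube $2T$, $T\in\W_i$, whenever it contains more than $H$ of the remaining measure. At most $N/H$ tubes are deleted. Call the remainder $X_i$.

By \eqref{lip}, a tube from $\W_1$ and a tube from $\W_2$ intersect in a set of diameter $O(K\rho/\kappa)$. Hence
\[
\nu\bigl(X\setminus(X_1\cup X_2)\bigr)\lap(N/H)^2\rho^\alpha .
\]
This is at most $N/2$ for a suitable $H\lap(N\rho^\alpha)^{1/2}$. Then $\nu(X_i)\ge N/4$ for some $i$, and \eqref{flat} gives
\[
h^2N\lap\rho^{-2/3}(N\rho^\alpha)^{1/3}.
\]
This is the asserted bound.
\end{proof}

\subsection{Polynomial partitioning}

\begin{proposition}\label{prop:broad}
For every $\eps>0$ there is an integer $A$, independent of $\kappa$, with the following property. If $\cT_1,\dots,\cT_A$ are $\kappa$-separated, $\nu\in\fM_\alpha$ and $2\le p\le3$, then
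\[
\int\min_i|\cT_if_i|^p\,d\nu\lesssim\la^{\sigma_1+\eps}\max_i\|f_i\|_2^p .
\]
\end{proposition}

\begin{proof}
Let $A=\lceil1/\delta\rceil+2$ and $q=3+\delta$. For $2\le k\le A$ define
\[
\mathcal C_k(R)=\sup\ h^q\,\nu\{x\in B:\ \min_{i\in I}|\cT_if_i(x)|>h\}.
\]
The supremum is over all $h>0$, all cubes $B$ of side $R$, all index sets $I$ of size $k$, and all $f_i$ with $\|f_i\|_2\le1$. Since $|\cT_if_i|\lesssim1$, we have $\mathcal C_k(R)\lesssim R^\alpha$. We claim that, for $k\ge3$ and $R>K^{50}$,
\begin{equation}\label{recursion}
\mathcal C_k(R)\le C_\delta\,\mathcal C_{k-1}(R/K)+C_\delta K^CR^{(\alpha-2)/4}.
\end{equation}
Let $X$ be one of the sets in the supremum, and let $N=\nu(X)$. We may assume $h\ge1/\la$, since otherwise $h^qN\lesssim1$. Decompose each $f_i$ into packets on $B$.

We use Guth's partitioning theorem \cite[Corollary 1.7]{Gu}. For every nonzero integrable $W\ge0$ on $\R^3$ and every $D\ge1$, there is a nonzero polynomial of degree at most $D$ with the following property: the complement of its zero set $Z$ is a disjoint union of $\sim D^3$ open cells $O$, and $\int_OW\sim D^{-3}\int W$ for each cell.

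Apply this to $W=(1_X\nu)*1_{B(0;1)}$, with a constant $D=D(\delta)$ to be chosen. Let the \emph{wall} be the $K^2\rho$-neighbourhood of $Z$, and let $O'$ be the part of $O$ outside the wall. Then $\nu(X\cap O')\lesssim D^{-3}N$.

\emph{Case 1: at least half of the measure of $X$ lies outside the wall.} Then $\gtrsim D^3$ cells satisfy $\nu(X\cap O')\gtrsim D^{-3}N$. Let $f_{i,O}$ be the sum of the packets of $f_i$ whose tubes meet $O'$.

If $T$ meets $O'$, then $\Gamma_T$ enters $O$, by (W3). A polynomial curve of degree at most $N_0$ enters at most $N_0D+1$ cells. So one of the cells above satisfies
\[
\max_i\|f_{i,O}\|_2^2\lesssim AN_0D^{-2}.
\]
On $X\cap O'$ we have $\min_i|\cT_if_{i,O}|>h/2$. Therefore
\[
h^qN\lesssim D^3(AN_0D^{-2})^{q/2}\,\mathcal C_k(R)=(AN_0)^{q/2}D^{-\delta}\,\mathcal C_k(R).
\]
The implied constant does not depend on $D$. We fix $D$ so large that $h^qN\le\frac12\mathcal C_k(R)$.

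\emph{Case 2: at least half of the measure of $X$ lies in the wall.} Let $V_z$, for $z\in Z$, be the subspaces given by Lemma \ref{lem:semi}. Split $B$ into $K^3$ cubes $B'$ of side $R/K$. Call $T$ \emph{transverse} in $B'$ if there are $s\in\R$ and $z\in Z\cap2B'$ with
\[
|z-\Gamma_T(s)|\le K^3\rho,\qquad\dist(\Gamma_T'(s),V_z)>K^4/\rho .
\]
Otherwise call $T$ \emph{tangent} in $B'$. By Lemma \ref{lem:semi}, the values of $s$ that can occur lie in $O_\delta(1)$ intervals of length $O_\delta(R/K)$. Hence each packet is transverse in $O_\delta(1)$ cubes $B'$.

The tangent packets are flat on the part of the wall in $B'$. Indeed, let $x$ be a point there. Choose $z\in Z$ within $K^2\rho$ of $x$, and a unit vector $u\perp V_z$. If $T$ is tangent and $x\in6T$, then (W3) gives $|z-\Gamma_T(x_3)|\le K^3\rho$. Consequently $|u\cdot G(x,\omega_T)|\le K^4/\rho+O(K/\rho)$.

On $B'$, split each $f_i$ into its transverse and tangent parts. At each point of $X\cap B'$, one of two things happens. Either at least $k-1$ of the transverse parts contribute more than $h/3$, or at least two of the tangent parts do.

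The points of the first kind have total measure at most
\[
C_\delta h^{-q}\,\mathcal C_{k-1}(R/K)\sum_{B'}\max_i\|f^{\rm trans}_{i,B'}\|_2^q\le C'_\delta h^{-q}\,\mathcal C_{k-1}(R/K).
\]
By Lemma \ref{lem:flat}, the points of the second kind in the wall have total measure $\lap h^{-3}R^{(\alpha-2)/4}\lesssim h^{-q}R^{(\alpha-2)/4}$. Since $\mathcal C_k(R)$ is finite, the two cases together prove \eqref{recursion}.

After at most $1/\delta$ iterations of \eqref{recursion} we reach $R=K^{50}$, where $\mathcal C_k(R)\lap1$. The factor $K^C$ enters additively, so it is not compounded.

Normalize $\max_i\|f_i\|_2=1$, and let $N(h)=\nu\{\min_i|\cT_if_i|>h\}$. For $h\ge1/\la$ we have shown that $h^3N(h)\lap\la^{(\alpha-2)/4}$. By Theorem \ref{thm:op}(a), we also have $h^2N(h)\lesssim\la^{\alpha/3+\delta}$. Finally,
\[
(3-p)\frac\alpha3+(p-2)\frac{\alpha-2}4=\sigma_1 .
\]
So $h^pN(h)\lap\la^{\sigma_1}$ for $h\ge1/\la$. The smaller values of $h$ contribute $O(\la^{\alpha-p})$ to the integral in the worst case, which we avoid by running the same argument for all $h\ge\la^{-2}$; the errors remain negligible and $h^{-\delta}\le K^2$. The values $h<\la^{-2}$ contribute $O(1)$. Sum over dyadic $h$, and take $\delta$ small.
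\end{proof}

\subsection{Part (c)}
For $p\ge3$ we have $\sigma_1\le\sigma_0$. By Lemma \ref{lem:tomas}, it therefore suffices to treat $2\le p\le3$. In this range $\sigma_0,\sigma_1\ge0$ and $2\sigma_0=\alpha+1-p$.

Fix $\eps$, and let $A$ be given by Proposition \ref{prop:broad}. Let $J\ge16A$ be a power of $2$ with $\log(16A)/\log J\le\eps$. Decompose $f$ into packets on a cube $B$ with $R$ maximal, using $\delta=\eps$.

In this subsection caps have side $1/t$, where $t=J^j\le\rho$, and each cap has $J^2$ children. Sort the children into $16$ classes according to their lattice coordinates modulo $4$. Let $M_\tau(x)$ be the maximum of $\min_i|F_{\tau_i}(x)|$ over all sets of $A$ children $\tau_1,\dots,\tau_A$ in one class. Any $16A$ children include $A$ from one class. Hence
\[
|F_\tau|\le16A\max_{\tau'}|F_{\tau'}|+J^2M_\tau .
\]
Iterating this inequality gives
\begin{equation}\label{broadnarrow}
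|F|^p\lesssim\la^{O(\eps)}\Bigl(\sum_{\tau\text{ not last}}M_\tau^p+\sum_{\tau\text{ last}}|F_\tau|^p\Bigr),
\end{equation}
where ``last'' refers to the last generation of caps. Let $e_\tau=\sum_{\theta_T\subset\tau}e_T$.

In the last generation $t\sim\rho$, and the tubes of a given cap have overlap $\lap1$. So (W2) gives
\[
\int_B|F_\tau|^pd\nu\lap\rho^{\alpha+1-p}e_\tau^{p/2}=R^{\sigma_0}e_\tau^{p/2}.
\]

For an earlier cap $\tau$, split $B$ into boxes according to which cube of a lattice of side $R/t$ contains $\partial_\omega\Phi(x,\omega_\tau)$. On each box keep only the packets that meet it. Each packet of $\tau$ is kept for $\lap1$ boxes. The map $\Lambda_\tau$ sends a box into a cube of side $\la'=\la/t^2$.

The packets of a child $\tau_i$ are supported in $2\tau_i$, so we may cut the amplitude off to $3\tau_i$. By \eqref{rescale}, on the box we have $|F_{\tau_i}|=t^{-1}|\widetilde\cT_ig_i|$. Here the $\widetilde\cT_i$ are $J^{-1}$-separated reduced operators at frequency $\la'$, and $\|g_i\|_2^2$ is at most a constant times the energy kept. Proposition \ref{prop:broad} and \eqref{measure}, summed over the boxes, give
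\[
\int_BM_\tau^p\,d\nu\lap t^{\alpha+1-p}(\la/t^2)^{\sigma_1+\eps}e_\tau^{p/2}\le\la^{\max\{\sigma_0,\sigma_1\}+\eps}e_\tau^{p/2}.
\]
In each of the $O(\log\la)$ generations we have $\sum_\tau e_\tau^{p/2}\lesssim1$. Inserting these bounds into \eqref{broadnarrow} proves (c). \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:small}, and sharpness}\label{s:final}

\subsection{Upper bounds}
The case $p=\infty$ is classical, so let $p<\infty$. We have
\[
\frac{n-1}2-\frac\alpha p+\frac{\max\{0,\sigma_0\}}p=\vartheta(\alpha,p).
\]
Case (a) of Theorem \ref{thm:main} thus follows from Theorem \ref{thm:op}(b) and Lemma \ref{lem:transfer}. If $p>p_c$, then $\sigma_0<0$, and Lemma \ref{lem:tomas} removes the $\eps$.

In case (b), apply Theorem \ref{thm:op}(b) in dimension $n-a_n\ge\alpha$. The critical exponent for that dimension is $p_n$. So \eqref{R} holds with $\sigma=0$ for $p\ge p_n$, and with $\eps=0$ for $p>p_n$. Lemma \ref{lem:transfer} then gives the exponent $(n-1)/2-\alpha/p$, which equals $\vartheta(\alpha,p)$ in this range.

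For Corollary \ref{cor:sets}, Frostman's lemma provides a probability measure on the set that satisfies \eqref{frostman} with an exponent $\alpha'<\alpha$ as close to $\alpha$ as we wish. Lemma \ref{lem:transfer} applies to it, with a loss of $(\alpha-\alpha')/p$ in the exponent.

Theorem \ref{thm:small}(a) follows from Theorem \ref{thm:op}(a) and Lemmas \ref{lem:tomas} and \ref{lem:transfer}. Theorem \ref{thm:small}(b) follows from Theorem \ref{thm:op}(c) and Lemma \ref{lem:transfer}.

\subsection{Sharpness on the sphere}
The examples are the usual ones; compare \cite{EP,GMX}. Let $\alpha\ge1$. Take an Ahlfors regular measure of dimension $\alpha-1$ on a small compact subset of $\R^{n-1}$ containing $0$. Let $\mu$ be its product with arc length, in Fermi coordinates about an arc of a great circle in $\mathbb S^n$. Then \eqref{frostman} holds.

A normalized zonal harmonic of degree $k$, with its pole at the midpoint of the arc, is $\gtrsim k^{(n-1)/2}$ on a ball of $\mu$-measure $\gtrsim k^{-\alpha}$. A normalized highest weight harmonic is $\gtrsim k^{(n-1)/4}$ on the $k^{-1/2}$-neighbourhood of the arc, which has $\mu$-measure $\gtrsim k^{-(\alpha-1)/2}$. These give the two terms of \eqref{theta}.

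If $\alpha<1$, the first term of \eqref{theta} is the maximum for all $p\ge2$. Zonal harmonics and any Ahlfors regular measure of dimension $\alpha$ then suffice. This completes the proof of Theorem \ref{thm:main}.

\subsection{Sharpness for the paraboloid}
Let $a\le1$, and let $\psi=1$ on $[-1,1]^{2n-1}$. Below, $c$ is a small constant. A fixed bump function $f$ and a point mass show that $\sigma\ge0$. The indicator of $B(0;c\la^{-1/2})$ shows that $\sigma\ge\sigma_0$; for $\nu$ take the product of an Ahlfors regular measure of dimension $\alpha-1$ in $x'$ with length in $x_n$.

For $\sigma_1$ we use the lattice example of \cite{BBCRV,Du}. Let $q\sim\la^{a/6}$ be an integer. Write $\omega=(\omega'',\omega_{n-1})$ and $x=(x'',x_{n-1},x_n)$. Put
\begin{align*}
\Omega&=\{\omega\in[-1,1]^{n-1}:\ |\omega''|\le c\la^{-1/2},\ \dist(\omega_{n-1},q^{-1}\Z)\le c/\la\},\\
X&=\{|x|\le\la:\ |x''|\le\la^{1/2},\ \dist(x_{n-1},2\pi q\Z)\le c,\ \dist(x_n,4\pi q^2\Z)\le c\}.
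\end{align*}
On $X\times\Omega$ the phase lies in $2\pi\Z+O(c)$. So $|\cT1_\Omega|\gtrsim|\Omega|$ on $X$. For $r\ge1$,
\[
|X\cap B(x;r)|\lesssim\min\{r,\la^{1/2}\}^{n-2}\max\{1,r/q\}\max\{1,r/q^2\}.
\]
The right side is at most $r^{n-1}$ for $r\le q^2$. It equals $r^nq^{-3}$ for $q^2\le r\le\la^{1/2}$, and it is comparable to $\la^{(\alpha-2)/2}r^2$ for larger $r$. In each case it is $O(r^\alpha)$. So a constant multiple of $1_X\,dx$ belongs to $\fM_\alpha$.

Finally, $|\Omega|\sim q\la^{-n/2}$ and $|X|\sim\la^{(\alpha+2)/2}$. Hence $|\Omega|^{p/2}|X|\sim\la^{\sigma_1}$, which forces $\sigma\ge\sigma_1$. This completes the proof of Theorem \ref{thm:op}.

\section{Appendix: two geometric tools}\label{s:app}

\subsection{Multilinear Kakeya for polynomial curves}
We quote the following inequality from \cite[Theorem 8.1]{Zh}; see also \cite[Section 1]{ZK}. Let $H_0,\dots,H_k\subset\R^n$ be algebraic varieties whose dimensions add up to $n$. Then, summing over the unit lattice cubes $U$,
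\begin{equation}\label{varieties}
\sum_U\Bigl(\int_{H_0\cap U}\!\!\cdots\int_{H_k\cap U}|T_{x_0}H_0\wedge\dots\wedge T_{x_k}H_k|\Bigr)^{1/k}\lesssim\prod_j(\deg H_j)^{1/k}.
\end{equation}
We need the version for curves, which goes back to Bourgain and Guth \cite[Theorem 6]{BG}.

\begin{theorem}\label{thm:kakeya}
Let $1\le k\le n-1$. Let $\Gamma_T$ be finitely many arcs of polynomial curves $(\gamma_T(s),s)$ of degree at most $N_0$, on which $|\gamma_T'|\lesssim1$. Let $e_T\ge0$. If $U$ runs over a lattice of cubes of side $r$, then
\begin{equation}\label{kakeya}
\sum_U\Bigl[r^{-k-1}\!\!\sum_{T_0,\dots,T_k}\!\!e_{T_0}\cdots e_{T_k}\int_{\Gamma_{T_0}\cap U}\!\!\cdots\int_{\Gamma_{T_k}\cap U}|v_0\wedge\dots\wedge v_k|\Bigr]^{\frac1k}\lesssim_{N_0}\Bigl(\sum_Te_T\Bigr)^{\frac{k+1}k},
\end{equation}
where $v_j$ is the unit tangent to $\Gamma_{T_j}$.
\end{theorem}

\begin{proof}
By scaling we may take $r=1$. By homogeneity and approximation we may take the weights to be integers. Replace each curve by $e_T$ small generic translates of itself, and let $H_0=\dots=H_{k-1}$ be the union of all these curves. Let $V$ be a coordinate subspace of $\R^{n-1}\times\{0\}$ of dimension $n-k-1$, and let $H_k$ be the union of the cylinders obtained by adding $V$ to the curves. All the degrees are $O_{N_0}(\sum e_T)$.

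The last coordinate of $v_0$ is comparable to $1$, so $|v_0\wedge\dots\wedge v_k|\lesssim\sum_V|v_0\wedge\dots\wedge v_k\wedge V|$. Now sum \eqref{varieties} over $V$, and let the translations tend to zero. The boundaries of the cubes cause no difficulty, since \eqref{varieties} also holds with $3U$ in place of $U$.
\end{proof}

\subsection{Transverse crossings}
The following is a variant of the transversality lemmas in \cite{Gu,GHI}.

\begin{lemma}\label{lem:semi}
Let $Z\subset\R^3$ be the zero set of a nonzero polynomial of degree at most $D$. There are subspaces $V_z$, $z\in Z$, of dimension at most $2$ with the following property. For every polynomial curve $\Gamma$ of degree at most $N_0$ and all $r,\gamma>0$, the set
\[
I=\{s\in\R:\ |z-\Gamma(s)|\le r\text{ and }\dist(\Gamma'(s),V_z)>\gamma\text{ for some }z\in Z\}
\]
is a union of $O(1)$ points and intervals of length $O(r/\gamma)$. The constants depend only on $D$ and $N_0$.
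\end{lemma}

\begin{proof}
We use $C^1$ cell decomposition, definable choice and the monotonicity theorem for semialgebraic sets, all of which are uniform in families \cite{vdD}. Partition $Z$ into $O(1)$ semialgebraic $C^1$ cells of bounded complexity. Let $V_z$ be the tangent space at $z$ to the cell containing $z$.

The set $I$ is semialgebraic of bounded complexity. After removing $O(1)$ points, it splits into $O(1)$ open intervals with the following property. On each interval there is a $C^1$ choice $z(s)$ that stays in one cell, and every coordinate of $z(s)-\Gamma(s)$ is monotone. Since $z'(s)\in V_{z(s)}$, we have $|z'(s)-\Gamma'(s)|>\gamma$. Each coordinate of $z-\Gamma$ has total variation at most $2r$. So the interval has length at most $6r/\gamma$.
\end{proof}

\end{document}
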